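\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\Hi{\mathcal H}
\def\U{\mathcal U}
\def\D{\mathcal D}
\def\T{\mathsf T}
\def\p{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title[Controllability of scattering and flatness]{Controllability of acoustic scattering at one point forces the metric to be flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the control of waves sent from infinity and focused at a point, in a
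medium that is Euclidean outside a ball. Belishev and Vakulenko asked whether
their theory of this problem for potentials extends to variable metrics and
densities. We show that the reachable set at a single focus has finite
codimension if and only if the travel time metric is flat. For non-trapping
metrics we find the sharp amount by which the controls must be advanced to
restore controllability. The main step is a rigidity theorem for geodesics,
proved using non-negative Legendrian isotopies.
\end{abstract}
\maketitle

\section{Introduction}

Consider an inhomogeneous acoustic medium in $\R^3$, surrounded by a
homogeneous background and probed by waves that come in from infinity. The
waves are timed so that nothing arrives at a chosen point $a$, the focus,
before the time $t=0$. At that moment they have just filled the whole space.
The incoming profile is the control, and the system is called controllable at
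$a$ if every square integrable function is the value at $t=0$ of such a wave.

Belishev and Vakulenko have developed the theory of this system for the
equation $\p_t^2 u - \Delta u + q u = 0$, with $q$ compactly supported
\cite{BV2007, BV2008, BV2010}. If $q=0$, the map from controls to states is
unitary, and a potential changes it by a compact operator. The reachable set
therefore always has finite codimension. The foci at which the codimension is
positive are their s-points.

In \cite{BV2026} they turn to the equation
\begin{equation}\label{eq_BV}
\rho\, \p_t^2 u - \Delta_{g_0} u + q_0 u = 0,
\end{equation}
where $\rho = 1$, $q_0 = 0$ and the metric $g_0$ is Euclidean outside a ball,
and list the following as an open question:
\begin{itemize}
\item[(Q)] Does the theory extend to (\ref{eq_BV})?
\end{itemize}
They point out, crediting S.~V.~Ivanov, that some metrics do not allow focusing
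at every point. They expect that metrics close to the Euclidean one do.

We answer (Q) for smooth coefficients. If the reachable set has finite
codimension for even one focus, then the travel time metric $\rho g_0$ is flat,
and (\ref{eq_BV}) is the equation with a potential written in other variables.
There is no smallness assumption, and it makes no difference whether the
incoming front collapses exactly to the focus. For example, the equation
$\p_t^2 u - c^2 \Delta u = 0$ is controllable at some point only if $c = 1$
everywhere.

We also show what does extend. Suppose that the waves are allowed to arrive at
the focus at the time $-\delta$. There is an explicit geometric threshold
$\delta_*$, finite exactly for non-trapping metrics, such that the reachable set
has infinite codimension for $\delta < \delta_*$. For $\delta > \delta_*$ every
state orthogonal to the zero energy eigenfunctions is reachable.

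\subsection{Previous literature}

The works nearest to ours are \cite{BV2007, BV2008, BV2010, BV2026}. They treat
potentials, which are compact perturbations of the control problem. A change of
the metric moves the rays, and is not such a perturbation.

By duality, controllability is a lower bound for the energy that remains
outside a light cone. For the free wave equation in odd dimensions this is the
channel of energy inequality of Duyckaerts, Kenig and Merle \cite{DKM2012}. See
\cite{CKS2014} for even dimensions, and \cite{DKM2020} for the linearization at
a soliton. Corollary \ref{cor_channel} below shows that the inequality is
destroyed by every compactly supported change of the metric that creates
curvature.

Green and Gulliver \cite{GG1985} in dimension two, and Croke \cite{Croke1991} in
general, proved that a metric on $\R^n$ is flat if it has no conjugate points
and is Euclidean outside a compact set. Their hypothesis says that every
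geodesic segment is at most as long as every path with the same end points. In
Theorem \ref{th_rigid} we compare only with the paths through one fixed point.
To our knowledge this rigidity statement is new. The theorem of
\cite{Croke1991, GG1985} is used in the last step of its proof.

The other tool in that proof is the order on Legendrian submanifolds given by
non-negative isotopies. It goes back to Eliashberg and Polterovich
\cite{EP2000}, and the result that we need is due to Chernov and Nemirovski
\cite{CN2010}, see also \cite{CFP2017}. In \cite{CN2010} it is applied to
causality in spacetimes. We apply it to the scattering map conjugated by
dilations. Rescalings and positivity of contact isotopies are also related in
\cite{EKP2006}, for a different purpose.

The positive result follows the scheme of Bardos, Lebeau and Rauch
\cite{BLR1992}: propagation along rays, then compactness and uniqueness. As in
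thermoacoustic tomography on unbounded domains \cite{CO2016, SU2009}, it is
enough to observe one of the two halves of each geodesic. The data there are
compactly supported. Ours are not, and the part near infinity needs a separate
estimate.

\section{Statement of the results}

Let $g$ be a smooth Riemannian metric on $\R^n$, and let $\mu > 0$ and $q$ be
smooth real functions. We assume that $g - e$, $\mu - 1$ and $q$ are supported
in the interior of the ball $B = \{|x| \le R\}$, where $e$ is the Euclidean
metric. We fix a focus $a$, and enlarge $B$ so that it contains $a$. We write
$$
r(x) = d(x,a), \qquad \Sp = \{\omega \in \R^n;\ |\omega| = 1\},
$$
where $d$ is the distance of $g$. Whenever waves are considered, the dimension
$n = 2m+1 \ge 3$ is odd.

Consider the wave equation
\begin{equation}\label{eq_wave}
\p_t^2 u + H u = 0, \qquad H u = -\mu^{-1} \Div_g(\mu \nabla_g u) + q u.
\end{equation}
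The operator $H$ is self-adjoint and bounded below in
$\Hi = L^2(\R^n; \mu\, dV_g)$. The equation (\ref{eq_BV}) is the case
$g = \rho g_0$, $\mu = \rho^{1-n/2}$, $q = q_0/\rho$.

For $f \in L^2(\R \times \Sp)$ we define the free wave
\begin{equation}\label{def_U}
U_f(t,x) = (2\pi)^{-m} \int_\Sp (\p_s^m f)(t + x \cdot \omega, \omega)\, d\omega.
\end{equation}
It has the incoming profile $f$, in the sense that
\begin{equation}\label{asymp}
U_f(t,x) - |x|^{-m} f(t + |x|, x/|x|) \to 0
\quad \text{in $L^2(\R^n)$ as $t \to -\infty$}.
\end{equation}
This and the other properties of $U_f$ that we use are collected in Lemma
\ref{lem_free} in the appendix.

We call $f$ a control if it vanishes for $s < s_0$, with some $s_0 \in \R$. Then
$U_f = 0$ where $t + |x| < s_0$, so $U_f$ solves (\ref{eq_wave}) for
$t < s_0 - R$. We denote by $u^f$ the solution of (\ref{eq_wave}) that equals
$U_f$ for these $t$. For $\delta \ge 0$, the past cone and the reachable set are
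$$
C_\delta = \{(t,x);\ t + r(x) < -\delta\}, \qquad
\U_\delta = \{u^f|_{t=0};\ \text{$f$ is a control and $u^f = 0$ in $C_\delta$}\}.
$$
For $n=3$, $g = e$, $\mu = 1$ and $\delta = 0$ these are the definitions of
\cite{BV2026}. Our first result answers (Q).

\begin{theorem}\label{th_main}
The set $\U_0$ has finite codimension in $\Hi$ if and only if $g$ is flat.
\end{theorem}

Let us explain informally where the geometry enters. A singularity of the state
at $(x,\xi)$ must have arrived along one of the two halves of the geodesic
determined by $(x,\xi)$. If both halves, followed backward in time, enter
$C_\delta$, then no admissible wave can carry the singularity. This happens for
some $(x,\xi)$ precisely when some geodesic segment is longer, by more than
$2\delta$, than the shortest path through $a$ joining its end points. We are led
to define
\begin{equation}\label{def_delta}
\delta_* = \frac 1 2 \sup \big( t_2 - t_1 - r(\gamma(t_1)) - r(\gamma(t_2)) \big),
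\end{equation}
where the supremum is over all unit speed geodesics $\gamma$ and all
$t_1 \le t_2$. Taking $t_1 = t_2$ and $\gamma(t_1) = a$ gives $\delta_* \ge 0$.
By Lemma \ref{lem_beta} below, $\delta_*$ is finite if and only if $g$ is
non-trapping, that is, every geodesic leaves $B$ in both directions.

\begin{theorem}\label{th_threshold}
Let $\delta \ge 0$.
\begin{itemize}
\item[(i)] If $\delta < \delta_*$, then there is $(x,\xi) \in T^*\R^n \setminus 0$
such that $(x,\xi) \notin \WF(h)$ for all $h \in \U_\delta$. In particular,
$\U_\delta$ has infinite codimension in $\Hi$.
\item[(ii)] If $\delta > \delta_*$, then $\U_\delta = (\ker H)^\perp$.
\end{itemize}
\end{theorem}

We make no claim about the case $\delta = \delta_* > 0$, or about the closure of
$\U_\delta$ in the case (i). Theorem \ref{th_main} follows by combining (i) with
the next result, which holds in all dimensions.

\begin{theorem}\label{th_rigid}
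Let $n \ge 2$, let $g$ be a smooth metric on $\R^n$ that equals $e$ outside a
compact set, and let $a \in \R^n$. Suppose that every geodesic segment, with end
points $y$ and $y'$, has length at most $d(y,a) + d(a,y')$. Then $g$ is flat.
\end{theorem}

In other words, $\delta_* = 0$ only for flat metrics. To state the dual form of
Theorem \ref{th_main}, we denote by $v_h$, for $h \in \Hi$, the solution of
(\ref{eq_wave}) with $v_h = 0$ and $\p_t v_h = h$ at $t=0$.

\begin{corollary}\label{cor_channel}
The metric $g$ is flat if and only if there is $C > 0$ such that
$$
\norm{h}_\Hi^2 \le C \lim_{t \to \infty} \int_{r(x) > t} |\p_t v_h(t,x)|^2\, \mu\, dV_g
$$
for all $h$ in a closed subspace of finite codimension in $\Hi$.
\end{corollary}

\begin{remark}
A nearly Euclidean metric needs only a small advance. Let $B$ be fixed, and let
$\norm{g - e}_{C^1} \le \epsilon$ be small. In the notation of the next section,
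$b(\omega) = a \cdot \omega + O(\epsilon)$, and $(x_\pm, \omega_\pm)$ differs
from $(\gamma(0), \dot\gamma(0))$ by $O(\epsilon)$ when $\gamma(0) \in B$. Lemma
\ref{lem_beta} then gives $\delta_* = O(\epsilon)$.
\end{remark}

\section{Geodesics at infinity and admissible controls}

A geodesic is a straight line outside $B$, and it does not return to $B$ after
leaving it. We use this repeatedly.

\begin{lemma}\label{lem_b}
There is a Lipschitz function $b$ on $\Sp$ such that
\begin{equation}\label{r_asymp}
r(x) = |x| - b(x/|x|) + O(|x|^{-1}), \qquad |x| \to \infty.
\end{equation}
Moreover,
\begin{equation}\label{r_line}
\lim_{t \to \infty} \big( r(x + t\omega) - t \big) = x \cdot \omega - b(\omega),
\qquad x \in \R^n,\ \omega \in \Sp,
\end{equation}
and $r(x) \ge x \cdot \omega - b(\omega)$ if $x \cdot \omega \ge R$.
\end{lemma}
\begin{proof}
The function $r$ is Lipschitz. At almost every $x \notin B$ its gradient is the
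final direction of a shortest path from $a$ to $x$. Thus
$\nabla r(x) = (x-y)/|x-y|$ for some $y \in B$, and this unit vector makes an
angle $O(|x|^{-1})$ with $x$. For $\varrho > R$, the function
$\varrho - r(\varrho\omega)$ therefore has derivative $O(\varrho^{-2})$ in
$\varrho$ and bounded gradient in $\omega \in \Sp$. This gives (\ref{r_asymp}),
and (\ref{r_line}) follows.

If $x \cdot \omega \ge R$, then $x + t\omega$, $t \ge 0$, has unit speed with
respect to $g$. Hence $r(x + t\omega) - t$ is non-increasing, and its value at
$t=0$ is at least its limit.
\end{proof}

If $g$ is non-trapping, then every unit speed geodesic has the form
\begin{equation}\label{asymptotes}
\gamma(t) = x_\pm + t \omega_\pm \quad \text{for large $\pm t$}.
\end{equation}
We set $\beta_\pm(\gamma) = \lim_{t \to \infty} (r(\gamma(\pm t)) - t)$. By
(\ref{r_line}),
\begin{equation}\label{beta}
\beta_+ = x_+ \cdot \omega_+ - b(\omega_+), \qquad
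\beta_- = -x_- \cdot \omega_- - b(-\omega_-).
\end{equation}

\begin{lemma}\label{lem_beta}
The number $\delta_*$ is finite if and only if $g$ is non-trapping. In this case
$$
\inf_\gamma\, (\beta_+ + \beta_-) = -2\delta_*,
\qquad \text{and} \qquad
b(\omega) + b(-\omega) \le 2 \delta_*, \quad \omega \in \Sp.
$$
\end{lemma}
\begin{proof}
If $\delta_*$ is finite, then
$r(\gamma(t)) \ge |t| - r(\gamma(0)) - 2\delta_*$, so $g$ is non-trapping.

Suppose that $g$ is non-trapping. The functions $r(\gamma(\pm t)) - t$ are
non-increasing, so for a fixed $\gamma$ the supremum in (\ref{def_delta}) is
$-\beta_+ - \beta_-$. This proves the identity. A line that misses $B$ and has
the direction $\omega$ satisfies $\beta_+ + \beta_- = -b(\omega) - b(-\omega)$,
and the inequality follows. Any other geodesic can be parametrized so that
$\gamma(0) \in B$, which does not change $\beta_+ + \beta_-$. The sum depends
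continuously on $(\gamma(0), \dot\gamma(0))$, so it is bounded and $\delta_*$ is
finite.
\end{proof}

We can now describe the admissible controls. Define the open set
$$
\Sigma_\delta = \{(s,\omega) \in \R \times \Sp;\ s > b(\omega) - \delta\},
$$
and view $L^2(\Sigma_\delta)$ as a subspace of $L^2(\R \times \Sp)$.

\begin{lemma}\label{lem_controls}
A control $f$ satisfies $u^f = 0$ in $C_\delta$ if and only if
$f \in L^2(\Sigma_\delta)$.
\end{lemma}
\begin{proof}
By (\ref{asymp}) and (\ref{r_asymp}),
$$
\lim_{t \to -\infty} \int_{t + r(x) < -\delta} |u^f(t,x)|^2\, dx
= \int_{s < b(\omega) - \delta} |f|^2\, ds\, d\omega,
$$
which proves one implication.

Let $f \in L^2(\Sigma_\delta)$, and let $(t,x) \in C_\delta$ satisfy
$t < \min b - \delta - R$. Then $t + x \cdot \omega < b(\omega) - \delta$ for all
$\omega \in \Sp$. This is clear if $x \cdot \omega \le R$, and follows from Lemma
\ref{lem_b} otherwise. By (\ref{def_U}), $u^f = U_f$ vanishes near $(t,x)$. Thus
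$u^f$ vanishes in $C_\delta$ at early times, and by finite speed of propagation
it vanishes in all of $C_\delta$.
\end{proof}

It follows that $\U_\delta$ is the range of the operator
$$
W_\delta : L^2(\Sigma_\delta) \to \Hi, \qquad W_\delta f = u^f|_{t=0}.
$$
This operator is bounded, by Lemma \ref{lem_free} and the well-posedness of
(\ref{eq_wave}) in $L^2 \times H^{-1}$.

\section{The radiation field and duality}

Let $v$ solve (\ref{eq_wave}) with Cauchy data in $H^1 \times L^2$. For $T > 0$,
let $V$ be the free wave that has the same Cauchy data as $v$ at $t = -T$. By
Lemma \ref{lem_free}, there is a unique $F_T \in L^2(\R \times \Sp)$ with
$\p_t V = U_{F_T}$. The difference $v - V$ solves the free wave equation with a
source supported in $\R \times B$. Hence
\begin{equation}\label{exterior}
\p_t v = U_{F_T} \quad \text{in} \quad E_T = \{t < -T,\ t + |x| > R - T\}.
\end{equation}
By (\ref{asymp}), $F_{T'} = F_T$ on $\{s > R - T\}$ for all $T' > T$. The
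function on $\R \times \Sp$ obtained in this way is the radiation field of $v$,
and we denote it by $F^v$. Translating $v$ in $t$ translates $F^v$ in $s$ by the
same amount.

For a given $\delta$, we always take $T$ so large that
\begin{equation}\label{T_large}
R - T < \min b - \delta.
\end{equation}
Then $F^v = F_T$ on $\Sigma_\delta$.

\begin{lemma}\label{lem_dual}
For all $h \in \Hi$ we have $W_\delta^* h = 2 F^{v_h}|_{\Sigma_\delta}$, and
\begin{equation}\label{channel}
\norm{W_\delta^* h}^2
= 4 \lim_{t \to \infty} \int_{r(x) > t - \delta} |\p_t v_h(t,x)|^2\, \mu\, dV_g.
\end{equation}
\end{lemma}
\begin{proof}
Let $f \in L^2(\Sigma_\delta)$ and write $v = v_h$. The quantity
$\pair{u^f, \p_t v}_\Hi - \pair{\p_t u^f, v}_\Hi$ does not depend on $t$. At
$t=0$ it is $\pair{W_\delta f, h}_\Hi$. Near $t = -T$ we have $u^f = U_f$, and
this function vanishes near $B$ by (\ref{T_large}). The pairings at $t=-T$ are
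therefore Euclidean. As $\Delta V = \p_t U_{F_T}$, Lemma \ref{lem_free} gives
$$
\pair{W_\delta f, h}_\Hi
= \pair{U_f, U_{F_T}}_{L^2} + \pair{\p_t U_f, \p_t U_{F_T}}_{\dot H^{-1}}
= 2 \pair{f, F_T}.
$$
The identity (\ref{channel}) follows from (\ref{asymp}), (\ref{r_asymp}) and
(\ref{exterior}), since $\p_t v_h$ is even in $t$.
\end{proof}

\section{The uncontrollable case}

\begin{proof}[Proof of Theorem \ref{th_threshold} (i)]
As $\delta < \delta_*$, there is a geodesic segment with end points $y_\pm$ and
length greater than $r(y_+) + r(y_-) + 2\delta$. We can therefore parametrize it
with unit speed on an interval $[-t_-, t_+]$ so that
$$
y_\pm = \gamma(\pm t_\pm), \qquad t_\pm > r(y_\pm) + \delta.
$$
Both points $(-t_\pm, y_\pm)$ then lie in the open set $C_\delta$. Let
$x = \gamma(0)$, and let $\xi$ be the covector dual to $\dot\gamma(0)$.

Let $u = u^f$ vanish in $C_\delta$. There are two characteristic covectors at
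$(0,x)$ with the spatial part $\xi$. The bicharacteristics through them project
to the curves $(t, \gamma(t))$ and $(t, \gamma(-t))$, which pass through
$(-t_-, y_-)$ and $(-t_+, y_+)$. The set $\WF(u)$ consists of characteristic
covectors and is invariant under the bicharacteristic flow
\cite[Th.~23.2.9]{Hormander}. Hence it contains no covector at $(0,x)$ with the
spatial part $\xi$. By the rule for restrictions \cite[Th.~8.2.4]{Hormander},
$(x,\xi) \notin \WF(u|_{t=0})$.

Finally, let $\phi \in C_0^\infty(\R^n)$ equal $1$ near $x$. Every non-trivial
linear combination of the functions $\phi(y) |y-x|^{2j+1}$, $j \ge 0$, has
$(x,\xi)$ in its wave front set. Thus $\U_\delta$ has infinite codimension.
\end{proof}

\section{The controllable case}

We use microlocal defect measures \cite{Gerard1991, Tartar1990} in the following
form. Let solutions $w_j$ of (\ref{eq_wave}) converge weakly to zero in
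$L^2_{loc}(\R^{1+n})$. After passing to a subsequence, there is a non-negative
measure $\nu$ on the cosphere bundle of $\R^{1+n}$ such that
$\pair{A w_j, w_j} \to \int a_0\, d\nu$ for every compactly supported classical
pseudodifferential operator $A$ of order zero, with principal symbol $a_0$. The
support of $\nu$ is a union of null bicharacteristics, and $\nu = 0$ if and only
if $w_j \to 0$ in $L^2_{loc}$.

\begin{lemma}\label{lem_compact}
Let $\delta > \delta_*$. If $h_j \to 0$ weakly in $\Hi$ and
$W_\delta^* h_j \to 0$ in norm, then $h_j \to 0$ in norm.
\end{lemma}
\begin{proof}
It is enough to prove the claim for a subsequence. The functions
$w_j = \p_t v_{h_j}$ converge weakly to zero in $L^2_{loc}$, and we let $\nu$ be
a defect measure for them. Fix $T$ satisfying (\ref{T_large}). By
(\ref{exterior}) and Lemma \ref{lem_dual}, $w_j = U_{F_j}$ in $E_T$, where
$F_j \to 0$ weakly in $L^2(\R \times \Sp)$ and in norm in $L^2(\Sigma_\delta)$.

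We show first that $\nu = 0$. Suppose that $\supp(\nu)$ contains a
bicharacteristic over the curve $(t, \gamma(t))$. As $w_j$ is even in $t$, it
also contains one over $(t, \gamma(-t))$. By Lemma \ref{lem_beta}, one of the
numbers $\beta_\pm(\gamma)$ is greater than $-\delta$. After reversing $\gamma$
if necessary, we have $\beta_-(\gamma) > -\delta$. Set
$\omega_0 = -\omega_-$ and $s_0 = x_- \cdot \omega_0$. By (\ref{beta}),
$(s_0, \omega_0) \in \Sigma_\delta$.

Choose $t_0 < -T$ so that $\gamma(t) = x_- - t \omega_0$ near $t_0$, and write
$z = (t_0, \gamma(t_0))$. Then $t_0 + \gamma(t_0) \cdot \omega_0 = s_0 > R - T$,
so $z \in E_T$. The covector of the bicharacteristic at $z$ is a multiple of
$(1, \omega_0)$. Take $\chi \in C^\infty(\Sp)$ equal to $1$ near $\omega_0$, with
support so small that $(t + x \cdot \omega, \omega) \in \Sigma_\delta$ for all
$(t,x)$ near $z$ and all $\omega \in \supp(\chi)$. By (\ref{def_U}),
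$$
w_j = U_{\chi 1_{\Sigma_\delta} F_j} + U_{(1-\chi) F_j} \quad \text{near $z$}.
$$
The first term tends to zero in $L^2_{loc}$. The second is bounded in
$L^\infty(\R; L^2)$ and tends weakly to zero. Its Fourier transform in $(t,x)$
is supported in the cone
$$
\{k(1,\omega);\ k \in \R,\ \omega \in \supp(1-\chi)\}.
$$
Let $A$ be supported near $z$ and microlocalized near the directions
$\pm(1,\omega_0)$. Then $A U_{(1-\chi)F_j}$ is bounded in $H^1$, and hence tends
to zero in $L^2$. Thus $A w_j \to 0$, and $\nu$ vanishes near the points
$(z, \pm(1,\omega_0))$. This is a contradiction, so $w_j \to 0$ in $L^2_{loc}$.

By the equation, $\p_t^2 w_j \to 0$ locally in $L^2(\R; H^{-2})$, and by
interpolation $\p_t w_j \to 0$ locally in $L^2(\R; H^{-1})$. For
$\phi \in C_0^\infty(\R^{1+n})$ it follows that $(\p_t^2 + H)(\phi w_j) \to 0$ in
$L^2(\R; H^{-1})$. The energy estimate gives $\phi w_j \to 0$ in $C(\R; L^2)$.
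In particular, $h_j \to 0$ in $L^2_{loc}(\R^n)$.

It remains to consider the part $\tilde h_j = 1_{\{|x| > R + T\}} h_j$. By what
we have just proved, $W_\delta^* \tilde h_j \to 0$. The free wave with the data
$(0, \tilde h_j)$ vanishes in $B$ for $|t| \le T$, so it coincides with
$v_{\tilde h_j}$ for these $t$. The function $F_T$ associated with
$v_{\tilde h_j}$ is thus the one for which $U_{F_T}$ has the data
$(\tilde h_j, 0)$ at $t=0$. By Lemma \ref{lem_free},
$$
\|\tilde h_j\|^2 = 2 \norm{F_T}^2, \qquad |F_T(-s,-\omega)| = |F_T(s,\omega)|.
$$
As $b(\omega) + b(-\omega) < 2\delta$ by Lemma \ref{lem_beta}, at least one of
the points $(s,\omega)$ and $(-s,-\omega)$ belongs to $\Sigma_\delta$. Therefore
\begin{equation}\label{far}
\|\tilde h_j\|^2 \le 4 \norm{F_T}_{L^2(\Sigma_\delta)}^2
= \|W_\delta^* \tilde h_j\|^2 \to 0. \qedhere
\end{equation}
\end{proof}

Lemma \ref{lem_compact} implies that, for $\delta > \delta_*$, the space
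$\D_\delta = \ker W_\delta^*$ is finite dimensional and $W_\delta^*$ is bounded
below on its orthogonal complement.

\begin{lemma}\label{lem_unique}
If $\delta > \delta_*$, then $\D_\delta = \ker H$.
\end{lemma}
\begin{proof}
If $Hh = 0$, then $\p_t v_h = h$ for all $t$, and $h \in \D_\delta$ by
(\ref{channel}).

For the converse, note that the finite dimensional spaces $\D_{\delta'}$,
$\delta' > \delta_*$, decrease as $\delta'$ grows. We can therefore choose
$\delta_* < \delta_1 < \delta_2 \le \delta$ such that
$\D_{\delta_1} = \D_{\delta_2}$. We call this space $\D$. It contains
$\D_\delta$.

The bounded self-adjoint operators $K_\theta = \cos(\theta \sqrt H)$ satisfy
$$
2 v_{K_\theta h}(t) = v_h(t + \theta) + v_h(t - \theta).
$$
By Lemma \ref{lem_dual}, $K_\theta$ maps $\D_{\delta_2}$ into $\D_{\delta_1}$ for
$|\theta| \le \delta_2 - \delta_1$. So $\D$ has a basis of joint eigenvectors of
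these commuting operators. The functions $\cos(\theta\sqrt\lambda)$, with small
rational $\theta$, separate the points $\lambda \in \R$. By the spectral theorem,
each basis vector $h$ therefore satisfies $Hh = \lambda h$ for some $\lambda$.

Suppose that $\lambda \ne 0$. We claim that $h = 0$ outside $B$. For
$\lambda > 0$ this is Rellich's lemma, since $h \in L^2$. Let
$\lambda = -\kappa^2$ with $\kappa > 0$. Then $\p_t v_h = \cosh(\kappa t) h$, and
(\ref{channel}) gives
$$
\norm{h}_{L^2(|x| > t)} = o(e^{-\kappa t}), \qquad t \to \infty.
$$
Outside $B$, each spherical harmonic coefficient of $h$ is a multiple of a
modified Bessel function asymptotic to $|x|^{-m} e^{-\kappa |x|}$. The estimate
forces all these multiples to vanish, and the claim follows. By elliptic unique
continuation $h = 0$, which is impossible for a basis vector. Hence
$\D \subset \ker H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_threshold} (ii)]
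The range of $W_\delta^*$ is closed, and hence so is that of $W_\delta$. Thus
$\U_\delta = \D_\delta^\perp = (\ker H)^\perp$.
\end{proof}

\section{Legendrian isotopies and rigidity}

In this section $n \ge 2$ is arbitrary until the proof of Theorem \ref{th_main}.
On $N = \R^n \times \Sp$ we use the coordinates $(s,\omega,p)$, where
$$
s = x \cdot \omega, \qquad p = x - s\omega \in T_\omega \Sp.
$$
They identify $N$ with the space of $1$-jets of functions on $\Sp$, with the
contact form
$$
\alpha = \omega \cdot dx = ds - p \cdot d\omega.
$$
For $f \in C^\infty(\Sp)$ and $\lambda > 0$ we write
$$
j^1 f = \{(f(\omega), \omega, \nabla f(\omega));\ \omega \in \Sp\},
$$
$$
\T_f(s,\omega,p) = (s + f(\omega), \omega, p + \nabla f(\omega)), \qquad
D_\lambda(s,\omega,p) = (\lambda s, \omega, \lambda p).
$$
Then $\T_f^* \alpha = \alpha$ and $D_\lambda^* \alpha = \lambda \alpha$. An
$(n-1)$-dimensional submanifold is Legendrian if $\alpha$ vanishes on it. The
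sets $j^1 f$ are exactly the Legendrian submanifolds that project
diffeomorphically onto $\Sp$.

For closed Legendrian submanifolds, we write $\Lambda \preceq \Lambda'$ if there
is a smooth family of Legendrian embeddings $\iota_t$, leading from $\Lambda$ to
$\Lambda'$, with $\alpha(\p_t \iota_t) \ge 0$. This relation is transitive, and
it is preserved by $\T_f$ and $D_\lambda$. We need the following result of
Chernov and Nemirovski \cite[Sect.~5]{CN2010}:
\begin{equation}\label{CN}
j^1 f_0 \preceq j^1 f_1 \quad \text{if and only if} \quad f_0 \le f_1 \text{ on $\Sp$}.
\end{equation}
The implication from right to left is given by linear interpolation. The other
implication reduces to the case $f_0 = 0$ by applying $\T_{-f_0}$.

Let $g$ be non-trapping. With the notation (\ref{asymptotes}), define
$$
\Omega_\pm(\gamma(0), \dot\gamma(0)) = (x_\pm, \omega_\pm).
$$
These maps are bijections from the unit tangent bundle of $g$ onto $N$. Locally
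they are compositions of the geodesic flows of $g$ and $e$. So they are
diffeomorphisms, and they pull $\alpha$ back to the Liouville form of $g$. The
scattering map $S = \Omega_+ \Omega_-^{-1}$ thus preserves $\alpha$. It commutes
with $\T_c$ for constants $c$, and it is the identity where $|p| \ge R$.

The next lemma is where we use that $S$ comes from a metric on all of $\R^n$.

\begin{lemma}\label{lem_lower}
Let $g$ be non-trapping, let $f \in C^\infty(\Sp)$, and let
$\ell(\omega) = X \cdot \omega$ with $X \in \Sp$. There is $C > 0$ such that
$$
j^1(\lambda \ell + f - C) \preceq S\big(j^1(\lambda \ell + f)\big)
\quad \text{for all large $\lambda$}.
$$
\end{lemma}
\begin{proof}
Write $\Lambda = j^1(\lambda \ell + f)$. At a point of $\Lambda$ with $|p| \le R$
we have $\nabla \ell = O(\lambda^{-1})$. As $\ell^2 + |\nabla \ell|^2 = 1$, this
gives $\ell = \pm 1 + O(\lambda^{-2})$. Hence there is $C_0$, independent of
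large $\lambda$, such that
\begin{equation}\label{two_levels}
\Lambda \cap \{|p| \le R\} \subset \{|s - \lambda| \le C_0\} \cup \{|s + \lambda| \le C_0\}.
\end{equation}

Identify $N$ with the quotient of $T^*\R^n \setminus 0$ by positive scalings of
the fibres. The flows $\varphi^g_t$ and $\varphi^e_t$ of the Hamiltonians
$|\xi|_g$ and $|\xi|$ act on $N$ by contact transformations. Set
$$
\Phi_t = \varphi^e_{-t}\, \varphi^g_{2t}\, \varphi^e_{-t}.
$$
Then $\Phi_0$ is the identity. By compactness, there is $T \ge C_0$ such that
$\Phi_T = S$ on the set $\{|p| \le R,\ |s| \le C_0\}$. The map $\Phi_t$ fixes
$(x,\omega)$ if the segment from $x - t\omega$ to $x + t\omega$ misses $B$. For
$0 \le t \le T$ it is therefore the identity outside the compact set
$$
K = \{|p| \le R,\ |s| \le R + T\},
$$
and there is $C_1$ such that $|\alpha(\p_t \Phi_t)| \le C_1$ on $N$.

For large $\lambda$ the sets $\T_\lambda K$ and $\T_{-\lambda} K$ are disjoint.
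Let $\Psi_t$ be equal to $\T_{\pm\lambda} \Phi_t \T_{\mp\lambda}$ on
$\T_{\pm\lambda} K$, and to the identity elsewhere. This is a contact isotopy
with $|\alpha(\p_t \Psi_t)| \le C_1$. By (\ref{two_levels}), $\Psi_T = S$ on
$\Lambda$. The family $\T_{C_1(t - T)} \Psi_t|_\Lambda$, $0 \le t \le T$, is then
a non-negative Legendrian isotopy from $j^1(\lambda \ell + f - C_1 T)$ to
$S(\Lambda)$.
\end{proof}

We write $\check b(\omega) = -b(-\omega)$, and denote by $\Sp_a$ the sphere of
unit tangent vectors at $a$. Recall that $g$ is non-trapping if $\delta_* = 0$.

\begin{lemma}\label{lem_pole}
Suppose that $\delta_* = 0$. Then $b$ is smooth, $\Omega_+(\Sp_a) = j^1 b$ and
$\Omega_-(\Sp_a) = j^1 \check b$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a unit speed geodesic with $\gamma(0) = a$. By
(\ref{def_delta}), $r(\gamma(t)) = |t|$. Thus $a$ has no cut points, and $\exp_a$
is a diffeomorphism.

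Fix $L > 0$, and let $I$ be the index form of $\gamma$ on $[-1,L]$. We claim that
$I$ is non-negative on normal vector fields that vanish at both end points. Let
$Y$ be a normal Jacobi field, and let $\gamma_\epsilon$ be a variation of
$\gamma$ through unit speed geodesics with the variation field $Y$. The function
$$
\eta(\epsilon) = r(\gamma_\epsilon(-1)) + r(\gamma_\epsilon(L)) - (L+1)
$$
is non-negative and vanishes at $\epsilon = 0$. It is the difference of the
lengths of two paths with the same end points, namely the broken geodesic
through $a$ and $\gamma_\epsilon$. The variation field $Y_0$ of the former is the
broken Jacobi field that vanishes at $0$ and equals $Y$ at the end points. The
boundary terms in the two second variation formulas cancel, and so
$$
0 \le \eta''(0) = I(Y_0, Y_0) - I(Y,Y) = I(Y - Y_0, Y - Y_0).
$$
Here we used $I(Y, Y - Y_0) = 0$. The broken Jacobi field $Y - Y_0$ vanishes at
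the end points, and its value $Y(0)$ at $0$ is arbitrary. Every normal field
vanishing at the end points is the $I$-orthogonal sum of such a field and one
that vanishes also at $0$. On fields of the latter kind $I \ge 0$, as both halves
of $\gamma$ are minimizing. This proves the claim.

Next we show that $\omega_+$ is a local diffeomorphism on $\Sp_a$. If its
differential has a kernel at $\dot\gamma(0)$, then there is a normal Jacobi field
$J$ with $J(0) = 0$ and $J'(0) \ne 0$ that is constant for large $t$. For large
$L$, let $J_L$ be zero on $[-1,0]$, equal to $J$ on $[0,L/2]$, and affine on
$[L/2,L]$ with $J_L(L) = 0$. Let $Z$ be a fixed normal field supported in
$(-1,1)$, with $Z(0) = J'(0)$. Then
$$
I(J_L, J_L) = 2|J(L/2)|^2/L \to 0 \quad \text{as $L \to \infty$},
\qquad I(J_L, Z) = -|J'(0)|^2 \ne 0.
$$
As $I(Z,Z)$ does not depend on $L$, this contradicts the Cauchy--Schwarz
inequality for the non-negative form $I$.

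Geodesics starting at $a$ have $\beta_+ = 0$. By (\ref{beta}), $s = b(\omega)$ on
the closed Legendrian submanifold $\Omega_+(\Sp_a)$. Its projection to $\Sp$ is a
local diffeomorphism, and hence onto. It follows that $b$ is smooth and
$\Omega_+(\Sp_a) = j^1 b$. Reversing the geodesics gives the claim for
$\Omega_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_rigid}]
The hypothesis says that $\delta_* = 0$. Define
$$
\sigma = \T_{-b}\, S\, \T_{\check b}, \qquad \tau = s \circ \sigma - s.
$$
The map $\sigma$ preserves $\alpha$. By Lemma \ref{lem_pole}, it maps the zero
section $j^1 0$ onto itself, and thus induces a diffeomorphism $\psi$ of $\Sp$.
The function $\tau$ does not depend on $s$. By (\ref{beta}), $\tau(y)$ is the
value of $\beta_+ + \beta_-$ on the geodesic with the incoming asymptote
$\T_{\check b}\, y$. Lemma \ref{lem_beta} gives
$$
\tau \ge 0.
$$

We conjugate by dilations and set $\sigma_\lambda = D_\lambda^{-1} \sigma D_\lambda$.
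These maps preserve $\alpha$, and
$s \circ \sigma_\lambda = s + \lambda^{-1} \tau \circ D_\lambda$. We
differentiate the identity $D_\lambda \sigma_\lambda y = \sigma D_\lambda y$ in
$\lambda$ and apply $\alpha$. The result is
$s(\sigma_\lambda y) + \lambda \alpha(\p_\lambda \sigma_\lambda y) = s(y)$, that
is,
\begin{equation}\label{hamiltonian}
\alpha(\p_\lambda \sigma_\lambda y) = -\lambda^{-2} \tau(D_\lambda y) \le 0.
\end{equation}

The functions $s \circ \sigma$ and $p \circ \sigma$ vanish on the zero section,
so $\sigma_\lambda$ extends smoothly to $\lambda = 0$. The limit $\sigma_0$
preserves $\alpha$, and $\omega \circ \sigma_0 = \psi(\omega)$. Since $\tau$
attains its minimum $0$ on the zero section, it vanishes there to second order.
Thus $s \circ \sigma_0 = s$.

Let $\ell(\omega) = X \cdot \omega$ with $X \in \Sp$, and write
$\Lambda_\lambda = \sigma_\lambda(j^1 \ell)$. By the previous paragraph,
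$\Lambda_0 = j^1(\ell \circ \psi^{-1})$. For $\lambda > 0$,
$$
\Lambda_\lambda = D_\lambda^{-1} \T_{-b}\, S \big( j^1(\lambda \ell + \check b) \big).
$$
As $\check b - b$ is bounded, Lemma \ref{lem_lower} gives a constant $C$ such
that $j^1(\ell - C/\lambda) \preceq \Lambda_\lambda$ for large $\lambda$. Together
with (\ref{hamiltonian}), this yields
\begin{equation}\label{sandwich}
j^1(\ell - \epsilon) \preceq \Lambda_\lambda \preceq j^1(\ell \circ \psi^{-1})
\quad \text{for all $\lambda \ge 0$ and $\epsilon > 0$}.
\end{equation}
By (\ref{CN}), $X \cdot \omega \le X \cdot \psi^{-1}(\omega)$ for all
$X, \omega \in \Sp$. Hence $\psi$ is the identity. Then $\sigma_0$ preserves $s$,
$\omega$ and $\alpha$, so it is the identity too.

Consider the set of $\lambda \ge 0$ for which $\Lambda_\lambda = j^1 \ell$. It is
closed and contains $0$. If $\lambda$ is close to a point of this set, then
$\Lambda_\lambda$ projects diffeomorphically onto $\Sp$, and so
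$\Lambda_\lambda = j^1 f$ for some $f$. By (\ref{CN}) and (\ref{sandwich}),
$f = \ell$. The set is therefore also open, and $\Lambda_\lambda = j^1 \ell$ for
all $\lambda \ge 0$.

For $y \in j^1 \ell$, the vector $\p_\lambda \sigma_\lambda y$ is thus tangent to
a Legendrian submanifold. By (\ref{hamiltonian}), $\tau(D_\lambda y) = 0$. Every
pair $(\omega, p)$ with $p \ne 0$ has the form
$(\omega, \lambda \nabla \ell(\omega))$, with $X = p/|p|$ and $\lambda = |p|$. So
$\tau$ vanishes identically. A contact vector field on which $\alpha$ vanishes is
zero, and (\ref{hamiltonian}) now shows that $\sigma_\lambda$ does not depend on
$\lambda$. Hence $\sigma$ is the identity and $S = \T_{b - \check b}$. As $S$ is
the identity for $|p| \ge R$, we have $b = \check b$, and $S$ is the identity
everywhere.

This means that each unit speed geodesic equals a single parametrized line
$x + t\omega$ whenever it is outside $B$. Every geodesic segment with end points
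$y, y' \notin B$ then has the length $|y - y'|$. This applies in particular to a
minimizing segment, so all such segments are minimizing. Each geodesic segment
is contained in one of them, and therefore $g$ has no conjugate points. A metric
on $\R^n$ without conjugate points that is Euclidean outside a compact set is
flat \cite{Croke1991, GG1985}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main} and Corollary \ref{cor_channel}]
If $g$ is not flat, then $\delta_* > 0$ by Theorem \ref{th_rigid}, and $\U_0$ has
infinite codimension by Theorem \ref{th_threshold} (i).

Suppose that $g$ is flat. There is an isometry from $(\R^n, g)$ onto $(\R^n, e)$.
It is a rigid motion on the connected set $\R^n \setminus B$, so we may take it
to be the identity there. After this change of variables and conjugation by
$\mu^{1/2}$, we may assume that $H = -\Delta + q$, with a new compactly supported
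$q$. Then $b(\omega) = a \cdot \omega$.

The rest is the argument of \cite{BV2010}. Let $W^0 f = U_f|_{t=0}$ for
$f \in L^2(\Sigma_0)$. Up to a null set, $\Sigma_0$ and its reflection through
$(s,\omega) \mapsto (-s,-\omega)$ partition $\R \times \Sp$. The computation
leading to (\ref{far}) then shows that $(W^0)^*$ is an isometry, so $W^0$ is
onto. For $t \le 0$, the difference $u^f - U_f$ solves the free wave equation
with the source $-q u^f$, which is square integrable and supported in
$[-T,0] \times B$. Thus $W_0 - W^0$ maps boundedly into $H^1$ functions with a
fixed compact support, and is compact. It follows that $\U_0$ has finite
codimension.

Finally, the range of $W_0$ has finite codimension if and only if $W_0^*$ is
bounded below on a closed subspace of finite codimension. The corollary follows
from (\ref{channel}).
\end{proof}

\appendix
\section*{Appendix. Free waves with a given incoming profile}

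The following facts are part of the Lax--Phillips translation representation
\cite{Friedlander1980, LP}. We recall the computation in order to fix the
constants.

\begin{lemma}\label{lem_free}
For each $t$, the map $f \mapsto (U_f(t), \p_t U_f(t))$ is an isomorphism from
$L^2(\R \times \Sp)$ onto $L^2(\R^n) \times \dot H^{-1}(\R^n)$, and
$$
\norm{U_f(t)}_{L^2}^2 + \norm{\p_t U_f(t)}_{\dot H^{-1}}^2 = 2 \norm{f}^2.
$$
We have $\p_t U_f(0) = 0$ if and only if $f(-s,-\omega) = (-1)^m f(s,\omega)$.
Moreover, (\ref{asymp}) holds.
\end{lemma}
\begin{proof}
Let $\hat f(k,\omega)$ be the Fourier transform of $f$ in $s$. By (\ref{def_U}),
the Fourier transform of $U_f(t)$ at the point $k\omega$, $k > 0$, is
$$
(2\pi i/k)^m \big( e^{ikt} \hat f(k,\omega) + (-1)^m e^{-ikt} \hat f(-k,-\omega) \big).
$$
All the claims except the last follow from this formula and Plancherel's theorem.

By density, it is enough to prove (\ref{asymp}) when $\hat f$ is smooth and has
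compact support in $\{k \ne 0\}$. Then $U_f(t)$ tends to zero uniformly in the
unit ball. For $\varrho \ge 1$, stationary phase on $\Sp$ gives
$$
\varrho^m U_f(t, \varrho\omega)
= f(t + \varrho, \omega) + (-1)^m f(t - \varrho, -\omega)
+ O\big(\varrho^{-1} (1 + |\varrho - |t||)^{-1}\big).
$$
The last two terms tend to zero in $L^2((1,\infty) \times \Sp)$ as
$t \to -\infty$.
\end{proof}

\end{document}
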